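\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\heading}[1]{\bigskip\noindent{\bf #1:}\quad}

\begin{document}

\title{The chromatic number of graphs with no cycle of length $\ell$ mod $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sudakov and Verstra\"ete conjectured that for each $\ell \geq 3$, the largest chromatic number of a graph with no cycle of length $\ell$ mod $k$ is asymptotic to the largest chromatic number of a $C_\ell$-free graph on $k$ vertices. We prove this conjecture, with a polynomially small relative error. It follows from a structure theorem for all graphs without cycles of $k$ consecutive lengths. After deleting $O(\log^4 k)$ sets of vertices, each inducing components of order at most $\lceil \sqrt k\, \rceil$, such a graph can be built by adding fewer than $k$ vertices at a time, so that each new set has only $O(\log k)$ neighbors among the old vertices. In particular, its chromatic number is almost attained by a subgraph on at most $k$ vertices. The bound $k$ is asymptotically best possible, and $\sqrt k$ cannot be replaced by a smaller power of $k$.
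\end{abstract}

\section{Introduction}

Bollob\'as~\cite{Bollobas}, answering a question of Burr and Erd\H os, proved that large average degree forces a cycle of length $\ell$ mod $k$ whenever this residue class contains an even integer. Large chromatic number forces every residue class: Gao, Huo, Liu and Ma~\cite{GHLM} showed that a graph of chromatic number at least $k+2$ has cycles of $k$ consecutive lengths. Complete graphs show that this is sharp, but for a single residue the right answer can be far smaller.

Following~\cite{SV}, write $\chi_k(\ell)$ for the largest chromatic number of a graph with no cycle of length $\ell$ mod $k$, and $n_k(\ell)$ for the largest chromatic number of a $k$-vertex $C_\ell$-free graph. Clearly $\chi_k(\ell) \geq n_k(\ell)$ for $3 \leq \ell \leq k$. Sudakov and Verstra\"ete~\cite{SV} proved that the corresponding inequality for average degree is tight up to a constant factor, and they conjectured \cite[Conjecture 5]{SV} that
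\[ \chi_k(\ell) \sim n_k(\ell) \quad \mbox{as } k \to \infty, \quad \mbox{for every } \ell \geq 3.\]
The results of Kostochka, Sudakov and Verstra\"ete~\cite{KSV} give $\chi_k(\ell) = O((k/\log k)^{1/m})$, where $m = \lceil \ell/2 \rceil$ (see \cite[Theorem 4]{SV}). For $\ell = 3$, this matches $n_k(3)$ up to a constant factor, by a construction of Kim~\cite{Kim}. For the related problem of which sparse sets of cycle lengths are forced by large chromatic number, see Liu and Montgomery~\cite{LM} and Liu, Yu and Zeng~\cite{LYZ}.

\subsection{Main Theorem}

We prove the conjecture by showing that, when there is no long interval of cycle lengths, the chromatic number is governed by small subgraphs. Let $\lambda_t(G)$ be the largest chromatic number of a subgraph of $G$ with at most $t$ vertices. All graphs are finite, and logarithms are to base two.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that for $k \geq 2$, every graph $G$ without cycles of $k$ consecutive lengths satisfies
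\begin{equation}\label{local}
\chi(G) \leq \lambda_k(G) + c \log^4 k \cdot \lambda_{\lceil \sqrt k\, \rceil}(G).
\end{equation}
In particular, $\chi_k(\ell) \sim n_k(\ell)$ as $k \to \infty$ for every fixed $\ell \geq 3$.
\end{theorem}

Inequality (\ref{local}) is a consequence of the following structure theorem. A vertex coloring, not necessarily proper, has {\em clustering} $t$ if every monochromatic component has at most $t$ vertices. A {\em neighbor} of a set $W$ is a vertex outside $W$ which is adjacent to some vertex of $W$.

\begin{theorem}\label{structure}
For $k \geq 2$, the vertex set of every graph $G$ without cycles of $k$ consecutive lengths has a partition $X, V_1,\dots,V_t$ such that
\begin{itemize}
\item[{\rm (a)}] $G[X]$ has a coloring with $O(\log^4 k)$ colors and clustering $\lceil \sqrt k\, \rceil$;
\item[{\rm (b)}] each $V_i$ has fewer than $k$ vertices, and has at most $8 \log k$ neighbors in $V_1 \cup \dots \cup V_{i-1}$.
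\end{itemize}
\end{theorem}

To deduce (\ref{local}), properly color $V_1,\dots,V_t$ in this order from a palette of $\lambda_k(G) + \lfloor 8\log k \rfloor$ colors. This is possible, since at least $\lambda_k(G)$ colors are absent from the earlier neighbors of $V_i$. Then use $\lambda_{\lceil \sqrt k\, \rceil}(G)$ new colors for each color class in (a).

\subsection{Quantitative results}

Let $3 \leq \ell \leq k$. A graph with no cycle of length $\ell$ mod $k$ is $C_\ell$-free and does not have cycles of $k$ consecutive lengths, so (\ref{local}) gives
\[ n_k(\ell) \leq \chi_k(\ell) \leq n_k(\ell) + c\log^4 k \cdot n_{\lceil \sqrt k\, \rceil}(\ell).\]
Now fix $\ell$ and let $m = \lceil \ell/2 \rceil$. Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS} proved the Ramsey bound $r(C_\ell,K_t) = O(t^{m/(m-1)})$, and Spencer~\cite{Spencer} proved $r(C_\ell,K_t) = \Omega((t/\log t)^{(\ell-1)/(\ell-2)})$. Repeatedly removing largest independent sets, the first bound gives $n_k(\ell) = O(k^{1/m})$. The second gives $n_k(\ell) = \Omega(k^{1/(\ell-1)}/\log k)$. Since $1/(2m) \leq 1/\ell < 1/(\ell-1)$, these classical estimates are just strong enough to complete the proof of Theorem \ref{main}, in the following form.

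\begin{corollary}\label{quant}
For fixed $\ell \geq 3$ and $m = \lceil \ell/2 \rceil$, as $k \to \infty$,
\[ \chi_k(\ell) = n_k(\ell) + O\bigl(k^{\frac{1}{2m}}\log^4 k\bigr) = \Bigl(1 + O\bigl(k^{-\frac{1}{\ell(\ell-1)}}\log^5 k\bigr)\Bigr) n_k(\ell).\]
\end{corollary}

The same argument applies to other forbidden subgraphs. Suppose that $F$ has $f$ vertices and contains a triangle. Some $F$-free graph on $k$ vertices has chromatic number $n_k(3) = \Omega(k^{1/2}/\log k)$. On the other hand, $r(K_f,K_t) \leq t^{f-1}$, so every $F$-free graph on $s$ vertices has chromatic number $O(s^{1 - 1/(f-1)})$. Thus the last term of (\ref{local}) is again negligible.

\begin{corollary}\label{Ffree}
Let $F$ be a cycle, or any graph containing a triangle. As $k \to \infty$, the largest chromatic number of an $F$-free graph without cycles of $k$ consecutive lengths is asymptotic to the largest chromatic number of an $F$-free graph on $k$ vertices.
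\end{corollary}

\subsection{Remarks on earlier bounds and sharpness}

The closest earlier result to Theorem \ref{main} is Theorem 2 in~\cite{KSV}. Suppose that every $r$-chromatic graph in a monotone class has at least $f(r)$ vertices, where $f(x)$ is non-decreasing and $f(x)/x^{\alpha}$ is non-increasing for some $\alpha$. That theorem gives a cycle of length at least $(1-o(1))f(r)$, and cycles of $(1-o(1))f(r/4)$ consecutive lengths, in every $r$-chromatic graph in the class. There are two obstacles to deducing the conjecture from it. One is the factor four. The other is the regularity condition on $f$, which for the true extremal function may be as hard to verify as an asymptotic formula for Ramsey numbers, as is pointed out in~\cite{KSV}. Theorem \ref{main} loses no constant factor and needs no regularity. The closest earlier result to Theorem \ref{structure} is the theorem of Mohar, Reed and Wood~\cite{MRW} quoted below as Lemma \ref{mrw}.

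The graph $K_k$ shows that $\lambda_k$ cannot be replaced by $\lambda_{(1-\varepsilon)k}$ in (\ref{local}). The second term is also necessary.

\begin{proposition}\label{sharp}
For every large $k$, there is a graph $G$ with no cycle longer than $k$ such that $\chi(G) \geq \sqrt k$ and $\lambda_k(G) \leq \frac{15}{16}\chi(G)$.
\end{proposition}

\begin{proof}
Let $r$ be the largest even integer with $2r(r+1) \leq k$. Take disjoint cliques $Q_1,Q_2$ of order $r$. For every set $S$ consisting of $r/2$ vertices from each, add a new clique $K_S$ of order $r$, completely joined to $S$. No cycle of this graph $G$ has more than $2r + 2r \cdot r \leq k$ vertices. In any proper coloring some $S$ receives $r$ distinct colors, so $\chi(G) \geq 2r \geq \sqrt k$.

A subgraph on at most $k$ vertices meets at most $k$ of the cliques $K_S$. Color $Q_1$ with $1,\dots,r$, and $Q_2$ with a random permutation of these colors. The number of colors appearing twice on a given $S$ is hypergeometric with mean $r/4$. By Hoeffding's inequality, it is less than $r/8$ with probability at most $e^{-r/16} < 1/k$. Hence for some permutation each relevant $S$ receives at most $7r/8$ colors, and the coloring extends to the subgraph using at most $15r/8$ colors in all.
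\end{proof}

It follows that $\sqrt k$ cannot be replaced by $k^{1/2-\varepsilon}$ in Theorem \ref{main} or Theorem \ref{structure}. It also follows that the maximum of $\chi(G) - \lambda_k(G)$, over all graphs without cycles of $k$ consecutive lengths, is $k^{1/2 + o(1)}$.

\section{Preliminaries}

Throughout the proof, $k$ is larger than a suitable absolute constant, all implicit constants are absolute, and
\[ s = \lceil \sqrt k\, \rceil, \qquad L = \lceil \log k \rceil, \qquad p = 5L.\]
Disjoint paths and cycles are always vertex-disjoint. An {\em $s$-path} is a path with $s$ vertices. Note that a set of at most $2k$ vertices contains at most $2s$ disjoint $s$-paths. A path {\em through} a set $R$ is a path whose interior is non-empty and contained in $R$. In this section $G$ is an arbitrary graph.

\heading{Colorings with small components}
Apart from standard facts such as Menger's theorem, the proof of Theorem \ref{structure} relies on one outside result.

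\begin{lemma}[Mohar, Reed and Wood {\cite[Theorem 1]{MRW}}]\label{mrw}
For every integer $t \geq 2$, a graph with no cycle longer than $t$ has a coloring with at most $3\log t$ colors and clustering $t$.
\end{lemma}

The {\em cost} $\rho(U)$ of a set $U \subseteq V(G)$ is the least number of colors in a coloring of $G[U]$ with clustering $s$. We use the following facts freely. Cost is monotone and subadditive, and $\rho(U) \leq \lceil |U|/s \rceil$. The cost of $U$ is the largest cost of a component of $G[U]$. Finally, if $G[U]$ has no $s$-path, then $\rho(U) \leq 3L$ by Lemma \ref{mrw}.

\heading{Breadth first search trees}
The next lemma is a crude version of Theorem \ref{structure}. The idea of closing paths into cycles by means of a breadth first search tree comes from~\cite{BS,Verstraete}, and nested trees were used for this purpose in~\cite{KSV}.

\begin{lemma}\label{bfs}
Let $r \geq 2$. If no edge of $G$ lies in cycles of $r$ consecutive lengths, then $G$ has a coloring with at most $24\log(2r)$ colors and clustering $2r$.
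\end{lemma}

\begin{proof}
In each component of $G$, take a breadth first search tree and color each vertex by the parity of its level. Every monochromatic component lies within one level. Repeat this inside each monochromatic component, and then repeat it once more. The three parities form an 8-coloring of $G$. For each of its monochromatic components $D_3$, there are connected graphs $D_0 \supseteq D_1 \supseteq D_2 \supseteq D_3$ such that $D_i$ lies in one level of a breadth first search tree $T_i$ of $D_{i-1}$. The path in $T_i$ between two vertices of $D_i$ has its interior in earlier levels, and so outside $D_i$.

We claim that $D_3$ does not contain a path with $2r$ vertices and an odd cycle disjoint from it. Suppose it does. Cut the path into two paths with $r$ vertices, and choose $x,y$ on the cycle so that the lengths of the two arcs between them differ by one. Join an end of the first half to $x$ in $T_2$, and join $y$ to an end of the second half in $T_3$. We obtain paths $Q = q_1 \dots q_n$ and $Q' = q'_1 \dots q'_{n+1}$ in $D_1$ with the same first $r$ vertices and the same last $r$ vertices.

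Let $u$ be the deepest common ancestor in $T_1$ of the vertices of $Q \cup Q'$, and let $h \geq 1$ be its distance from them in $T_1$. Let $u'$ be a child of $u$ whose subtree meets $Q \cup Q'$. Call the vertices of $Q \cup Q'$ in this subtree red, and the others blue. Both colors occur. For each $1 \leq j \leq r$, some subpath of $Q$ or $Q'$ of length $j$ has ends of different colors. Indeed, otherwise there is a function $\phi$ of period $j$ such that both $q_i$ and $q'_i$ have color $\phi(i)$. As $q_i = q'_{i+1}$ for $r \geq j$ consecutive values of $i$, the function $\phi$ is then constant, which is impossible. Closing these subpaths in $T_1$ gives cycles of lengths $2h+1,\dots,2h+r$ containing the edge $uu'$. This contradiction proves the claim.

If $D_3$ has a path with $2r$ vertices, then the rest of $D_3$ is bipartite, so $D_3$ has a 3-coloring with clustering $2r$. Otherwise Lemma \ref{mrw} applies with $t = 2r$. In both cases $3\log(2r)$ colors suffice for $D_3$.
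\end{proof}

\heading{Sets with few neighbors}
The following is a simple instance of a standard way to isolate well-connected subgraphs (compare~\cite{PTT}).

\begin{lemma}\label{peel}
Every graph $F$ has a vertex partition $W_1,\dots,W_t$ such that each $W_i$ has at most three neighbors in $W_1 \cup \dots \cup W_{i-1}$, and any two disjoint cycles in $F[W_i]$ are joined by three disjoint paths in $F$.
\end{lemma}

\begin{proof}
Let $W$ be a minimal non-empty set with at most three neighbors. Suppose that disjoint cycles $C_1,C_2$ in $F[W]$ are not joined by three disjoint paths. By Menger's theorem, $V(F)$ has a partition $S,U_1,U_2$ with $|S| \leq 2$, no edges between $U_1$ and $U_2$, and $V(C_i) \setminus S \subseteq U_i$. Some $U_i$ contains at most one neighbor of $W$. Then $W \cap U_i$ is a non-empty proper subset of $W$ with at most three neighbors, a contradiction. Put $W$ last, and apply induction to $F - W$.
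\end{proof}

\heading{Routers}
Our main tool is a set of small cost which supplies many disjoint connections between the remaining vertices. For disjoint sets $A,R \subseteq V(G)$, we call $R$ a {\em router} for $A$ if the following hold.
\begin{itemize}
\item[(R1)] For every $T \subseteq A$ with $|T| \leq 4s$, there are at least $(|T|-1)/7$ disjoint paths through $R$ with both ends in $T$.
\item[(R2)] Each $v \in A$ has a neighbor $\pi(v) \in R$, such that all the vertices $\pi(v)$ lie in one component of $G[R]$, and $\pi(u),\pi(v)$ are at distance less than $6sL$ in $G[R]$ whenever $u,v \in A$ are adjacent.
\end{itemize}
In particular, any two vertices of $A$ are joined by a path through $R$. A router for $A$ is also a router for every subset of $A$.

\begin{lemma}\label{router}
Suppose that $|W| \leq 2k$ and $G[W]$ has a spanning tree of maximum degree at most three. Then some $R \subseteq W$ with $\rho(R) = O(L)$ is a router for $W \setminus R$.
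\end{lemma}

\begin{proof}
Let $I$ be a largest subset of $W$ with $\rho(I) \leq 3L + 4$. We may assume $I \neq W$, as otherwise we take $R = W$. Let $\mathcal P$ be a maximal family of disjoint $s$-paths in $G[I]$, and let $S$ be the set of their vertices. Then $|\mathcal P| \leq 2s$, and $G[I \setminus S]$ has no $s$-path.

\medskip
\noindent{\bf Claim.} {\em For every $T \subseteq W \setminus I$ with $|T| \leq 4s$, there are $|T|$ disjoint paths from $T$ to $S$ in $G[I \cup T]$.}
\medskip

Otherwise, by Menger's theorem, some set $Z$ with $|Z| < |T|$ meets all such paths. The set $I' = (I \cup T) \setminus Z$ is larger than $I$. Each component of $G[I']$ misses $T$ or misses $S$, so it lies in $I$ or in $(I \setminus S) \cup T$. Both of these sets have cost at most $3L+4$. Hence $\rho(I') \leq 3L+4$, contrary to the choice of $I$. This proves the claim, and shows in particular that $\mathcal P \neq \emptyset$.

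We first connect the paths of $\mathcal P$. Let $S_0$ consist of one vertex from each of them. Among the trees in $G[W]$ which contain $S_0$ and have maximum degree at most three, let $F$ have the fewest vertices. All its leaves lie in $S_0$. Therefore the set $S_1$, consisting of $S_0$ and the vertices of degree three in $F$, has size at most $4s$. Let $S_2$ consist of $S_1$ and its neighbors in $F$, so that $|S_2| \leq 16s$. Suppose that $uv \in E(G) \setminus E(F)$ has both ends in $V(F) \setminus S_2$, and let $u'$ be the vertex after $u$ on the path from $u$ to $v$ in $F$. Then $u,u',v$ are distinct vertices outside $S_1$, so they have degree two in $F$, and $F - u' + uv$ contradicts the choice of $F$. Thus $V(F) \setminus S_2$ induces a forest in $G$, and $\rho(V(F)) \leq 18$.

Next we add some shortcuts, using the greedy spanner construction of~\cite{ADDJS}. For $v \in W \setminus I$, the claim gives a path from $v$ to $S$ with interior in $I \setminus S$. It has fewer than $s$ interior vertices. Let $\pi(v)$ be its second vertex, and let $P(v) \in \mathcal P$ contain its last vertex. If $P(u) = P(v)$, then $\pi(u)$ and $\pi(v)$ are at distance at most $3s-3$ in $G[I]$. Let $\Gamma$ be the simple graph on $\mathcal P$ with an edge $P(u)P(v)$ whenever $u,v \in W \setminus I$ are adjacent and $P(u) \neq P(v)$. Let $\Gamma'$ be a maximal subgraph of $\Gamma$ with no cycle of length at most $2L$. The ends of any edge of $\Gamma$ are at distance less than $2L$ in $\Gamma'$. Also $\Gamma'$ has at most $4s$ edges, since otherwise it has a subgraph of minimum degree at least three, which by its girth has more than $2^L \geq 2s$ vertices. For each edge of $\Gamma'$, choose an edge of $G$ giving rise to it, and let $Y$ be the set of ends of the chosen edges. Then $|Y| \leq 8s$, and the set
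\[ R = I \cup V(F) \cup Y \]
has cost at most $3L + 30$.

All the vertices $\pi(v)$ lie in the component of $G[R]$ containing $F$. If $u,v \in W \setminus R$ are adjacent, follow a shortest path from $P(u)$ to $P(v)$ in $\Gamma'$. This gives a walk from $\pi(u)$ to $\pi(v)$ in $G[R]$ made of at most $2L$ walks of length at most $3s-3$, and fewer than $2L$ walks of the form $\pi(x)\,x\,y\,\pi(y)$ with $x,y \in Y$. Its length is less than $6sL$, which proves (R2).

For (R1), let $T \subseteq W \setminus R$ with $|T| \leq 4s$. The union of $F$, the paths of $\mathcal P$, and the paths given by the claim is a connected graph of maximum degree at most seven. In this graph, each vertex of $T$ has degree one, and all other vertices lie in $R$. Take a spanning tree of it, rooted in $S$. We extract paths greedily, as in the frame arguments of~\cite{BHJ}. While at least two vertices of $T$ remain, choose a deepest vertex whose subtree contains at least two of them. This subtree contains at most seven of them. Join two of these within the subtree, and delete the subtree. This produces at least $(|T|-1)/7$ disjoint paths through $R$.
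\end{proof}

The hypothesis on spanning trees can be removed, at the price of splitting off smaller components.

\begin{lemma}\label{split}
Every set $U$ of at most $2k$ vertices has a partition into possibly empty sets $A,Y,U'$ such that $\rho(Y) = O(L)$, the set $Y$ contains a router for $A$, there are no edges between $A$ and $U'$, and every component of $G[U']$ has at most $|U|/2$ vertices.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint $s$-paths in $G[U]$. The set $U_0$ of uncovered vertices has cost at most $3L$, so if the family is empty we may take $Y = U$. Otherwise, add to these paths a matching $M$ of edges of $G$ between different paths, maximal subject to the union being a forest. The trees of this forest have maximum degree at most three. We have $|V(M)| \leq 4s$, and every edge of $G$ between different trees has an end in $V(M)$. Let $W$ be the vertex set of a largest tree, and let $R \subseteq W$ be given by Lemma \ref{router}. Take $Y = U_0 \cup V(M) \cup R$, $A = W \setminus Y$ and $U' = U \setminus (A \cup Y)$.
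\end{proof}

In the next lemma, the given paths may be single vertices, and their edges need not belong to $G$.

\begin{lemma}\label{join}
Let $R_1,\dots,R_p$ be disjoint routers for $A$, and let $1 \leq j \leq 4s$. Any $j$ disjoint paths which avoid these routers and have their ends in $A$ can be joined into one path with its ends in $A$, by adding paths of $G$ through the routers.
\end{lemma}

\begin{proof}
In round $i$, let $T$ consist of one end of each current path, and add the paths through $R_i$ given by (R1). They join the current paths in pairs. The number of paths minus one is therefore multiplied by at most $6/7$. After $p$ rounds it is at most $4s(6/7)^{5L} < 4s/k < 1$.
\end{proof}

\section{Proof of Theorem \ref{structure}}

Let $G$ be a graph without cycles of $k$ consecutive lengths. If $k$ is bounded, then so is $\chi(G)$, by Lemma \ref{bfs}, and we take $X = V(G)$. So we may indeed assume that $k$ is large.

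The proof has three steps. First we cover all but a set of small cost by {\em cells}, which behave like cliques for the purpose of building cycles. Then we turn the cells into actual cliques, and show that the cells in which any one cycle has an edge contain fewer than $k$ vertices in total. Finally we use this property to construct $V_1,\dots,V_t$.

\heading{Cells}
A {\em cell} is a set $A$ of vertices equipped with a {\em support}, disjoint from $A$. The support is the disjoint union of $p$ routers for $A$ and a set $B$, such that for all distinct $x,y \in A$ the following hold.
\begin{itemize}
\item[(C1)] There are $x$--$y$ paths through $B$ of $s+1$ consecutive lengths.
\item[(C2)] If $\{x,y\} \subseteq T \subseteq A$ and $|T| \leq 2s$, then there are $x$--$y$ paths through $B \cup (A \setminus T)$ of $|A|+1$ consecutive lengths.
\end{itemize}

\begin{lemma}\label{onecell}
Every set $U$ of at most $2k$ vertices has a partition into possibly empty sets $A,Y,U'$ such that $\rho(Y) = O(L^2)$, the set $A$ is empty or is a cell with support in $Y$, there are no edges between $A$ and $U'$, and every component of $G[U']$ has at most $|U|/2$ vertices.
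\end{lemma}

\begin{proof}
Let $r = 7sL$ and $\beta = 14L \lceil 24 \log(2r) \rceil = O(L^2)$. A set of at most $2r$ vertices has cost at most $14L$. So by Lemma \ref{bfs}, every set $D$ with $\rho(D) > \beta$ contains two vertices which are joined in $G[D]$ by paths of $r$ consecutive lengths.

Start with $A = U$ and $Y = U' = \emptyset$. To {\em shrink} $A$ means to apply Lemma \ref{split} to it, replace $A$ by the first part, and add the second and third parts to $Y$ and $U'$ respectively. We proceed as follows.
\begin{enumerate}
\item Shrink $A$ three times, obtaining routers $R_1,R_2,R_3$. Let $A^*$ be the resulting set $A$.
\item If $\rho(A^*) \leq \beta$, move all of $A$ to $Y$ and stop. Otherwise move to $Y$ a minimal set $D \subseteq A^*$ with $\rho(D) > \beta$. Then $\rho(D) = \beta + 1$, and some $a,b \in D$ are joined in $G[D]$ by paths of $r$ consecutive lengths.
\item Shrink $A$ another $2p$ times, obtaining routers $R_4,\dots,R_{2p+3} \subseteq A^* \setminus D$.
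\item Take a maximal family of disjoint $s$-paths in $G[A]$, and move the uncovered vertices to $Y$. If there are at most two paths, move their vertices to $Y$ as well.
\end{enumerate}
At the end $\rho(Y) = O(L^2)$, and the two conditions on $U'$ hold throughout. Suppose that $A \neq \emptyset$, so that $|A| \geq 3s$. We show that $A$ is a cell, with routers $R_{p+4},\dots,R_{2p+3}$ and with $B = D \cup R_1 \cup \dots \cup R_{p+3}$. Note that $R_1,R_2,R_3$ are routers for all of $A^*$.

For (C1), go from $x$ to $a$ through $R_1$, from $a$ to $b$ in $G[D]$, and from $b$ to $y$ through $R_2$. This gives $r \geq s+1$ consecutive lengths.

For (C2), the non-empty set $A \setminus T$ can be partitioned into at most $2s + |T| \leq 4s$ paths. Using Lemma \ref{join} with $R_4,\dots,R_{p+3}$, join them into a path $v_1 \dots v_n$ in $G[A^* \setminus (D \cup T)]$, where $n \geq |A| - 2s$. Let $\pi : A^* \to R_3$ be the map in (R2), and let $d_i$ be the distance from $\pi(v_i)$ to $\pi(y)$ in $G[R_3]$. Reversing the path if necessary, assume $d_n \geq d_1$. Fix an $x$--$a$ path through $R_1$ and a $b$--$v_1$ path through $R_2$. Combine them with an $a$--$b$ path in $G[D]$, the path $v_1 \dots v_i\,\pi(v_i)$, a shortest path from $\pi(v_i)$ to $\pi(y)$ in $G[R_3]$, and the edge $\pi(y)y$. For some fixed integer $c_0$, this gives $x$--$y$ paths of all lengths
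\[ c_0 + (i + d_i) + j, \qquad 1 \leq i \leq n, \quad 0 \leq j < r.\]
By (R2), consecutive terms of the sequence $i + d_i$ differ by at most $6sL \leq r$. Hence these lengths form an interval. It contains at least $n - 1 + r \geq |A| + 1$ integers, since $d_n \geq d_1$.
\end{proof}

\begin{lemma}\label{cells}
There is a family of cells in $G$, with all cells and supports pairwise disjoint, such that the set of vertices in no cell has cost $O(L^4)$. Moreover, the cells can be divided into $O(L)$ classes so that no edge joins two different cells of the same class.
\end{lemma}

\begin{proof}
By Lemma \ref{bfs}, $G$ has a coloring with $O(L)$ colors and clustering $2k$. Fix a color, and apply Lemma \ref{onecell} to each component of that color. Then apply it to each component of each resulting graph $G[U']$, and so on. The sizes halve, so there are at most $L+2$ generations. There are no edges between the sets treated in one generation, so the union of their sets $Y$ has cost $O(L^2)$. Thus the vertices of this color which lie in no cell have cost $O(L^3)$. By construction, the cells and supports are disjoint, and no edge joins two cells of this color.
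\end{proof}

\heading{Cycles and cells}
Fix the cells given by Lemma \ref{cells}. Let $H$ be obtained from the subgraph of $G$ induced by their union by making each cell a clique. An edge of $H$ is {\em inner} if its ends lie in one cell, and {\em outer} otherwise. A cycle {\em uses} a cell if it has an inner edge in that cell.

Let $\mathcal Q$ be a non-empty family of disjoint paths in $H$, each containing an outer edge. Regard each path as an edge joining the cells that contain its ends. This defines a multigraph $M(\mathcal Q)$, possibly with loops, and without isolated vertices. Suppose $M(\mathcal Q)$ is {\em Eulerian}, meaning connected with all degrees even. Following an Euler tour, we can then {\em close up} $\mathcal Q$ to a cycle of $H$, by adding $d/2$ inner edges in each cell of degree $d$. Conversely, let $C$ be a cycle which uses some cell. Its {\em links} are the paths of positive length left when its inner edges are deleted. If $C$ has any links, then their multigraph is Eulerian, and its vertices are exactly the cells used by $C$.

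\begin{lemma}\label{cycles}
Let $C$ be a cycle of $H$, and let $\mathcal U \neq \emptyset$ be the family of cells it uses. Then
\begin{itemize}
\item[{\rm (i)}] $|\mathcal U| < s$;
\item[{\rm (ii)}] some cycle in $H[V(C)]$ uses every cell of $\mathcal U$ and has at most $2s$ vertices in each cell of $H$;
\item[{\rm (iii)}] the cells of $\mathcal U$ contain fewer than $k$ vertices in total.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $C$ has at most $2s$ inner edges in each cell. Treat the cells $A \in \mathcal U$ in turn as follows. Delete the inner edges in $A$ from the current cycle, leaving at most $2s$ paths with ends in $A$. Join these into one path by Lemma \ref{join}, using the $p$ routers of $A$, and add the inner edge $x_Ay_A$ between its ends. The final cycle has exactly one inner edge in each cell of $\mathcal U$, and its other edges belong to $G$. Its vertices are those of $C$, together with some vertices of the routers. As the supports are disjoint, we may independently replace each edge $x_Ay_A$ by any of the paths in (C1). So $G$ has cycles of $s|\mathcal U| + 1$ consecutive lengths, and (i) holds for $C$. If moreover $C$ has at most $2s$ vertices in each cell, we may use (C2) instead, with $T = V(C) \cap A$. This gives $1 + \sum_{A \in \mathcal U} |A|$ consecutive lengths, so (iii) holds for $C$. It remains to reduce to these special cases.

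To prove (i), suppose $|\mathcal U| \geq s$. Decompose the edges of the multigraph of the links of $C$ into cycles. Starting from one vertex, repeatedly add a cycle of this decomposition which contains both a vertex already reached and a new vertex. After at most $s$ steps, we have an Eulerian multigraph with at least $s$ vertices and maximum degree at most $2s$. Closing up the corresponding links gives a cycle which uses at least $s$ cells and has at most $s$ inner edges in each cell. This contradicts the first paragraph.

For (ii), we use an exchange in the style of Chv\'atal and Erd\H os~\cite{CE}. Among the cycles in $H[V(C)]$ which use every cell of $\mathcal U$, choose $C'$ with the fewest outer edges and, subject to this, the fewest vertices. Orient $C'$, and suppose it has more than $2s$ vertices in a cell $A$. No three consecutive vertices of $C'$ lie in $A$, as the middle one could be skipped. So more than $s$ vertices $a \in A$ are followed on $C'$ by an outer edge. For each of them, let $a^+$ be the first vertex after $a$ which lies in a cell of $\mathcal U \cup \{A\}$. By (i), there are two such vertices $a,b$ for which $a^+$ and $b^+$ lie in the same cell. Delete the edges and interior vertices of the segments from $a$ to $a^+$ and from $b$ to $b^+$. This leaves two disjoint paths, from $a^+$ to $b$ and from $b^+$ to $a$, which together contain all of $V(C') \cap A$. Adding the inner edges $ab$ and $a^+b^+$ gives a cycle with fewer outer edges. It still uses every cell of $\mathcal U$, since the deleted segments have no inner edge in these cells. This contradiction proves (ii).

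Finally, (iii) follows by applying the first paragraph to the cycle in (ii).
\end{proof}

\heading{The partition}
From now on we work in $H$. For $U \subseteq V(H)$, let $\mu(U)$ be the largest number of cells used by a cycle in $H[U]$, or zero if there is no cycle. The last lemma is proved by induction on $\log \mu(U)$. As in~\cite{KSV,MRW}, progress comes from combining two disjoint cycles along three disjoint paths.

\begin{lemma}\label{partition}
Let $h \geq 0$ be an integer and let $\mu(U) < (4/3)^h$. Then there is a set $Z \subseteq U$, with at most $5sh + 2$ vertices in each cell, such that $U \setminus Z$ has an ordered partition into sets of fewer than $k$ vertices, each with at most $4h$ neighbors in the earlier sets.
\end{lemma}

\begin{proof}
Three vertices of one cell form a cycle using it. So if $h = 0$, then $U$ has at most two vertices in each cell, and we take $Z = U$. Let $h \geq 1$, and let $W_1,\dots,W_t$ be the partition of $H[U]$ given by Lemma \ref{peel}. Since a cell is a clique, all but at most three of its vertices in $U$ lie in the last set $W_i$ that it meets. Move these exceptional vertices to $Z$. Now each cell meets at most one $W_i$, and we treat each set $W = W_i$ separately.

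If $\mu(W) = 0$, move $W$ to $Z$. Otherwise, by Lemma \ref{cycles}(ii), some cycle $C$ in $H[W]$ uses $\mu(W)$ cells and has at most $2s$ vertices in each cell. Move $V(C)$ to $Z$. Let $K$ be the set of vertices of $W \setminus V(C)$ in cells used by $C$, and let $N = W \setminus (V(C) \cup K)$. By Lemma \ref{cycles}(iii), $|K| < k$. We claim that
\begin{equation}\label{drop}
\mu(N) \leq \tfrac34 \mu(U) < (4/3)^{h-1}.
\end{equation}
We may assume that $\mu(N) > 0$. Let $C'$ be a cycle in $H[N]$ using $\mu(N)$ cells, none of which is used by $C$. On each of $C$ and $C'$, mark one inner edge in each cell it uses. By Lemma \ref{peel}, there are three disjoint paths from $C$ to $C'$ in $H[U]$, which we take to meet the cycles only at their ends. For each pair of these paths, form a cycle using the arcs of $C$ and $C'$ which contain the ends of the third path. Every marked edge lies in two of these three cycles. Hence $\mu(U) \geq \frac23(\mu(W) + \mu(N)) \geq \frac43 \mu(N)$, proving (\ref{drop}).

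We next almost separate $K$ from $N$. An {\em ear} is a path through $N$ with both ends in $K$. It is {\em useful} if it has an inner edge; such an edge lies in a cell not used by $C$. There are no $s$ disjoint useful ears. Indeed, their multigraph would have fewer than $s$ vertices by Lemma \ref{cycles}(i), so it would contain a cycle, possibly of length one or two. The ears of this cycle and the links of $C$ are disjoint paths, and they form an Eulerian multigraph on the cells used by $C$. (If $C$ has no links, then there is only one such cell.) Closing them up gives a cycle in $H[W]$ which uses more cells than $C$, a contradiction.

For as long as possible, choose a shortest useful ear disjoint from those already chosen. Each chosen ear has at most two vertices in any cell, since otherwise joining the first and the last of them by an edge gives a shorter useful ear. Move the vertices of the chosen ears to $Z$; there are at most $2s$ of them in each cell. Let $K'$ and $N'$ be what remains of $K$ and $N$. Then $H' = H[K' \cup N']$ contains no useful ear.

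Let $Y$ be the set of vertices of $N'$ which lie on an ear in $H'$. Suppose that two vertices $x,y \in Y$ lie in the same cell. No single vertex $z$ meets all paths from $\{x,y\}$ to $K'$ in $H'$: we may assume $z \neq x$, and then one of the two halves of an ear containing $x$ avoids $z$. By Menger's theorem, $H'$ has two disjoint paths from $\{x,y\}$ to $K'$. Together with the edge $xy$ they give a useful ear, which is impossible. So $Y$ has at most one vertex in each cell. Move $Y$ to $Z$.

By the definition of $Y$, each component of $H[N' \setminus Y]$ has at most one neighbor in $K'$. By (\ref{drop}), we may apply induction to each of these components, adding the resulting deleted sets to $Z$. Order what remains of $W$ by putting $K'$ first, followed by the ordered partitions of the components. Finally, concatenate these orders for $W_1,\dots,W_t$. Each set has at most $3 + 1 + 4(h-1) = 4h$ neighbors in earlier sets. Each cell meets at most one of the components to which induction was applied, so its number of vertices in $Z$ is at most
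\[ 3 + 2s + 2s + 1 + \bigl(5s(h-1) + 2\bigr) \leq 5sh + 2. \qedhere \]
\end{proof}

To finish the proof of Theorem \ref{structure}, apply Lemma \ref{partition} with $U = V(H)$ and $h = \lceil \log_{4/3} s \rceil \leq 2\log k$, as we may by Lemma \ref{cycles}(i). Since $H$ contains $G[V(H)]$, the resulting sets $V_1,\dots,V_t$ satisfy (b). The part of $Z$ in any one cell has cost $O(L)$ in $G$, so the second statement of Lemma \ref{cells} gives $\rho(Z) = O(L^2)$. Therefore $X = Z \cup (V(G) \setminus V(H))$ has cost $O(L^4)$, which is (a). \qed

\section{Concluding remarks}

$\bullet$ Theorem \ref{main} reduces the asymptotics of $\chi_k(\ell)$ to those of $n_k(\ell)$. We have not determined the latter, which is a problem of Ramsey type.

\medskip

$\bullet$ Let $f(r)$ be the least order of a triangle-free $r$-chromatic graph. It is conjectured in~\cite{KSV} that every such graph has a cycle of length at least $(1-o(1))f(r)$. Our results give a stronger conclusion for almost all $r$. We have $f(r) = O(r^2\log r)$ by~\cite{Kim}, so for $k = f(r - \lceil r^{2/3} \rceil) - 1$ and triangle-free $G$, the last term of (\ref{local}) is at most $r^{1/2+o(1)}$. Hence for large $r$, every triangle-free $r$-chromatic graph has cycles of this many consecutive lengths. With $J = \lceil (2n)^{2/3} \rceil$, telescoping gives
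\[ \sum_{n < r \leq 2n} \log \frac{f(r)}{f(r-J)} \leq J \log f(2n) = O(n^{2/3}\log n).\]
So as $r \to \infty$ in a set of density one, we obtain cycles of $(1-o(1))f(r)$ consecutive lengths. We do not know how to remove the exceptional values of $r$.

\medskip

$\bullet$ Theorem \ref{structure} makes no reference to proper colorings, and it can be applied to other parameters. For instance, the argument following its statement also proves (\ref{local}) with the fractional chromatic number in place of the chromatic number on both sides.

\medskip

$\bullet$ It would be interesting to know whether Corollary \ref{Ffree} holds for every graph $F$ containing a cycle. We also expect that the power of $\log k$ in Theorem \ref{main} can be reduced, and that Proposition \ref{sharp} gives the right order of magnitude for general graphs.

\begin{conjecture}
Every graph $G$ without cycles of $k$ consecutive lengths satisfies $\chi(G) \leq \lambda_k(G) + O(\sqrt k)$.
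\end{conjecture}

\end{document}
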